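\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Sharp isoperimetric conditions for the Feller property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Faber--Krahn inequalities force a complete Riemannian
manifold to be Feller. The lower bound for the first eigenvalue of a domain may
depend, in any monotone way, on its volume and on how far it reaches from an
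origin. The answer is governed by a single index, whose critical value is $1/2$.
We also prove that a complete $m$-dimensional submanifold of a Cartan--Hadamard
manifold is Feller if its mean curvature lies in $L^p$ for some $p\geq m-1$, and
that this fails for every smaller $p$. These results give the optimal form of
the isoperimetric criteria of Pigola and Setti. Finally, we answer the volume
question of Li and Karp for manifolds with one end.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is Feller if its heat semigroup preserves the continuous
functions that vanish at infinity. The foundations of the subject are due to
R.~Azencott, \cite{Az}. Sufficient conditions in terms of Ricci lower bounds were
given by S.T.~Yau, \cite{Yau}, by L.~Karp and P.~Li, \cite{KL}, and, in sharp form,
by E.~Hsu, \cite{Hsu}, while E.B.~Davies, \cite{Da}, worked with heat kernel bounds.
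S.~Pigola and A.G.~Setti, \cite{PS}, characterized the Feller model manifolds and
developed a comparison theory, extended to weighted manifolds in \cite{BPS}. A more
recent summary of the curvature criteria is \cite[Theorem 7.32]{BMPR}.

Pigola and Setti also proved a criterion that needs neither a pole nor a
curvature bound, \cite[Theorem 8.1]{PS}. Using heat kernel estimates of
A.~Grigor'yan, \cite{Gr2}, they showed that a complete manifold satisfying
$\lambda_1(\Omega)\geq\Lambda(\vol\Omega)$ is Feller, provided
$1/(s\Lambda(s))\in L^1(0+)$ and $\Lambda$ obeys a regularity condition. The latter
forces $\Lambda(s)$ to grow at least like a power of $1/s$. They deduced that a
complete $m$-dimensional submanifold of a Cartan--Hadamard manifold is Feller if
its mean curvature is in $L^m$, \cite[Corollary 8.2]{PS}.
\bigskip

Our purpose is to find the exact range of these two results. We consider the more
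general inequality
\begin{equation}\label{FK}
\lambda_1(\Omega)\geq\Lambda(R,\vol\Omega)
\quad\text{for all }R\geq1\text{ and all open }\emptyset\ne\Omega\subset B_R,
\end{equation}
where $B_R$ is the ball about a fixed origin and $\Lambda\geq0$ is non-increasing in
each variable. To $\Lambda$ we attach the index
\begin{equation}\label{index}
I(\Lambda)=\inf_f\ \limsup_{R\to+\infty}\frac1{f(R)}
\int_1^R\sqrt{\Lambda\big(t,e^{-f(t)}\big)}\,dt\ \in[0,+\infty],
\end{equation}
where $f$ ranges over the positive non-decreasing functions with
$t/f(t)\in L^1(+\infty)$. Our main result, Theorem \ref{th_main}, is that
\textit{a complete manifold satisfying \eqref{FK} is Feller whenever $I(\Lambda)>1/2$.}

Theorem \ref{th_sharp} gives the converse in every dimension $m\geq2$.
\textit{If $I(\Lambda)<1/2$ and $\Lambda$ grows more slowly than every power of $1/s$,
then some complete non-Feller manifold satisfies \eqref{FK}.} Under the sole,
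unavoidable, restriction $\Lambda(1,s)=O(s^{-2/m})$, some positive multiple of
$\Lambda$ is realized by a non-Feller manifold if and only if $I(\Lambda)<+\infty$.

When $\Lambda$ depends only on the volume, the criterion reduces to
\begin{equation}\label{uniform}
\frac1{s\sqrt{\Lambda(s)}}\in L^1(0+).
\end{equation}
Thus $\Lambda(s)=(\log 1/s)^\alpha$, for small $s$, implies the Feller property exactly
when $\alpha>2$. An integral of the type \eqref{uniform} already occurs in
Grigor'yan's mean value inequality, \cite{Gr1}, which for regular $\Lambda$ offers
another route to sufficiency in this special case.
\bigskip

For submanifolds we lower the exponent $m$ to the optimal value $m-1$. In addition,
the mean curvature may have a part growing like $\exp(r^2\log r)$; see Theorem
\ref{th_sub}. This needs a separate argument, because below $L^m$ the mean curvature
term in the Sobolev inequality cannot be absorbed. The exponent $m-1$ is the one in
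P.~Topping's diameter estimate, \cite{To}; see also \cite{MS}.

In the last section we show that the main theorem contains Hsu's, and we answer the
volume questions in \cite[Section 10]{PS}. We do not decide the borderline case
$I(\Lambda)=1/2$, and we do not find the best value of the constant $\varepsilon$ in
Theorem \ref{th_sub}.

\section{Integrable solutions and the Feller property}

Throughout, $M$ is a connected, complete, non-compact Riemannian manifold without
boundary, of dimension $m\geq2$. We fix $o\in M$ and write $r(x)=d(x,o)$ and
$B_R=\{r<R\}$. The bottom of the Dirichlet spectrum of $-\Delta$ on $\Omega$ is
$\lambda_1(\Omega)$. We use two known facts, which go back to \cite{Az}.

\begin{itemize}
\item[(A)] (\cite[Theorems 3.1 and 3.2]{PS}.) Let $D\subset\subset M$ be a smooth open
set containing $o$, and let $\Omega_n\nearrow M$ be a smooth exhaustion. Let $h_n$ solve
$\Delta h_n=h_n$ on $\Omega_n\setminus\bar D$, with $h_n=1$ on $\partial D$ and $h_n=0$ on
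$\partial\Omega_n$. Then $h_n\nearrow h\leq1$, and $M$ is Feller if and only if
$h(x)\to0$ as $x\to\infty$.

\item[(B)] (\cite[Theorem 4.4 and Proposition 7.1]{PS}.) $M$ is Feller if and only if
all its ends are. Consider an end $(t_0,+\infty)\times_g\Sigma$ with $\Sigma$ compact,
and let $S(t)$ be the area of $\{t\}\times\Sigma$. This end is not Feller if and only if
$S(t)^{-1}\int_t^{+\infty}S$ is finite and belongs to $L^1(+\infty)$.
\end{itemize}
In \cite{PS} the fibre is a sphere. For any $\Sigma$, the function $h$ depends only on
$t$ and solves the same equation $(Sh')'=Sh$, so the criterion is unchanged.

Let $p_t$ be the minimal heat kernel and
$\mathcal G(x,y)=\int_0^{+\infty}e^{-t}p_t(x,y)\,dt$. This kernel is symmetric and
positive. The function $\mathcal G(x,\cdot)$ solves $\Delta u=u$ off $x$, has integral at
most $1$, tends to $+\infty$ at $x$, and is bounded outside each neighborhood of $x$.

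\begin{definition}
A non-decreasing function $f:[1,+\infty)\to(0,+\infty)$ is \emph{admissible} if
$t/f(t)\in L^1(+\infty)$ or, equivalently, if $\sum_k4^k/f(2^k)<+\infty$.
\end{definition}

An admissible function satisfies $f(t)/t^2\to+\infty$. The integral involved is the
one in Grigor'yan's test for stochastic completeness, \cite{Gr3}.

The next result is the starting point of both our criteria. Its first part is a
standard compactness argument. Its second part is an integral form of the
$L^1$-Liouville theorems under growth restrictions, which originate with
N.~Nadirashvili, \cite{Na}; see also \cite{St}.

\begin{proposition}\label{prop_v}
If $M$ is not Feller, there is a smooth function $v>0$ on $M$ with
\[
\Delta v=v,\qquad\int_Mv\leq1 .
\]
Moreover, setting $N(t)=\int_{B_t}v^2$, the function $\log(e+N(t))$ is admissible.
\end{proposition}

\begin{proof}
By the maximum principle, $h\leq C\mathcal G(\cdot,o)$. Hence, by (A), there are $a>0$ and
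$x_j\to\infty$ with $\mathcal G(x_j,o)\geq a$. By interior elliptic estimates, a subsequence
of $\mathcal G(x_j,\cdot)$ converges locally smoothly to a solution $v\geq0$ with
$v(o)\geq a$. Fatou's lemma gives $\int v\leq1$, and the strong maximum principle gives $v>0$.

For $k\geq0$ put $A_k=B_{2^{k+1}}\setminus B_{2^k}$ and $N_k=e+N(2^k)$. Let $\eta$ be a
Lipschitz cut-off equal to $1$ on $B_{2^k}$ and to $0$ off $B_{2^{k+1}}$, with
$|\nabla\eta|\leq2^{-k}$. For $0<\epsilon\leq1$,
\begin{align*}
\int\eta^2v^{1+\epsilon}
&=-\epsilon\int\eta^2v^{\epsilon-1}|\nabla v|^2
-2\int\eta v^\epsilon\langle\nabla\eta,\nabla v\rangle\\
&\leq\frac{1}{\epsilon4^k}\int_{A_k}v^{1+\epsilon}.
\end{align*}
The left side is at least $c=\int_{B_1}\min\{v,v^2\}>0$. For every $T>0$ we have
$v^{1+\epsilon}\leq T^\epsilon(v+v^2/T)$. Choosing $\epsilon=1/\log N_{k+1}$ and
$T=N_{k+1}^2$, we get
\[
\frac{c\,e^{-2}\,4^k}{\log N_{k+1}}
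\leq\int_{A_k}v+\frac{N_{k+1}-N_k}{N_{k+1}^2}
\leq\int_{A_k}v+\frac1{N_k}-\frac1{N_{k+1}} .
\]
The right side is summable in $k$.
\end{proof}

\section{Faber--Krahn inequalities and the Feller property}

By a \emph{profile} we mean a Borel function
$\Lambda:[1,+\infty)\times(0,+\infty)\to[0,+\infty)$ which is non-increasing in each
variable. Its index is defined by \eqref{index}, the infimum being over all admissible
$f$. Note that $I(c\Lambda)=\sqrt c\,I(\Lambda)$ for $c>0$. Since $\Lambda$ may vanish,
inequalities that hold only for small domains are included.

\begin{theorem}\label{th_main}
Let $M$ be a complete manifold satisfying \eqref{FK} for a profile $\Lambda$ with
$I(\Lambda)>1/2$. Then $M$ is Feller.
\end{theorem}

\begin{proof}
We assume that $M$ is not Feller, fix $q\in(1,2)$, and show that $I(\Lambda)\leq q^2/2$.
Letting $q\to1$ then proves the theorem. Constants $C$ do not depend on the index $k$
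below.

Let $v$ and $N$ be as in Proposition \ref{prop_v}. The function $N$ is continuous,
increasing and unbounded. For $k\geq k_0$, with $k_0$ large, define $r_k\geq1$ by
$\log N(r_k)=q^k$. By admissibility, $r_k=o(q^k)$.

\emph{Step 1: growth above a level.} Fix $k$ and put
\[
T=\tfrac14e^{q^k},\qquad w=(v-T)_+,\qquad n(t)=\int_{B_t}w^2,\qquad
\omega_k(t)=\sqrt{\Lambda(t,1/T)} .
\]
From $v^2-2Tv\leq w^2\leq v^2$ and $\int v\leq1$ we obtain $n(r_k)\geq N(r_k)/2$ and
\begin{equation}\label{total}
\log n(r_{k+1})-\log n(r_k)\leq q^{k+1}-q^k+\log2 .
\end{equation}
We claim the Agmon-type estimate
\begin{equation}\label{agmon}
2\,\omega_k(b)\,(b-a)\leq\log n(b)-\log n(a)+\log4,\qquad r_k\leq a<b .
\end{equation}
We may suppose $\omega=\omega_k(b)>0$. Let
$\eta=\sinh\big(\omega\min\{b-a,(b-r)_+\}\big)$. The Lipschitz function $\eta w$ vanishes
outside $\{v>T\}\cap B_b$, a set of volume at most $1/T$. Therefore \eqref{FK} gives
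\[
\omega^2\int\eta^2w^2\leq\int|\nabla(\eta w)|^2
=\int w^2|\nabla\eta|^2-\int\eta^2w\,\Delta v\leq\int w^2|\nabla\eta|^2 .
\]
Now $\eta$ is constant on $B_a$, and $|\nabla\eta|^2-\omega^2\eta^2=\omega^2$ a.e.\ on
$B_b\setminus B_a$. Hence $\sinh^2(\omega(b-a))\,n(a)\leq n(b)-n(a)$. This yields
\eqref{agmon}, because $\cosh^2x\geq e^{2x}/4$.

\emph{Step 2: an integral estimate.} Let $\delta_k=q^{-k}-q^{-k-1}$ and
$E_k=[r_k+\delta_k,r_{k+1}]$, which may be empty. We claim that
\begin{equation}\label{block}
\int_{E_k}\omega_k(t)\,dt\leq r_{k+1}-r_k+\frac q2\,(q^{k+1}-q^k)+Ck .
\end{equation}
Suppose $E_k\neq\emptyset$. Apply \eqref{agmon} with $a=r_k$ and $b=r_k+\delta_k$. By
\eqref{total} and the monotonicity of $\omega_k$, we get $\omega_k\leq Cq^{2k}$ on $E_k$.
Hence at most $Ck$ of the disjoint intervals
\[
\{t\in E_k:\ q^i\leq\omega_k(t)<q^{i+1}\},\qquad i=0,1,2,\dots,
\]
are non-empty. If such an interval has endpoints $a<b$, we use \eqref{agmon} on $[a,b']$
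and let $b'\nearrow b$. This gives
\[
\int_a^b\omega_k\leq q^{i+1}(b-a)\leq\frac q2\big(\log n(b)-\log n(a)+\log4\big).
\]
We add these inequalities and use \eqref{total}. The set where $\omega_k<1$ contributes
at most $r_{k+1}-r_k$, and \eqref{block} follows.

\emph{Step 3: the choice of $f$.} Put $t_k=r_k+q^{-k}$. For $t\geq t_{k_0}$ define
\[
j(t)=\max\{k\geq k_0:\ t_k\leq t\},\qquad f(t)=q^{j(t)}-\log4,
\]
and extend $f$ as a constant to $[1,t_{k_0}]$. Then $f$ is positive and non-decreasing.

If $j(t)=k$, then $t_k\leq t<t_{k+1}$. This has two consequences. First,
$\log N(t-1)\leq q^{k+1}=q(f(t)+\log4)$, so $f$ is admissible. Second,
$t-q^{-k-1}\in E_k$, and
\[
\sqrt{\Lambda\big(t,e^{-f(t)}\big)}=\omega_k(t)\leq\omega_k(t-q^{-k-1}).
\]
With $K=j(R)$, we deduce from \eqref{block} that
\[
\int_1^R\sqrt{\Lambda\big(t,e^{-f(t)}\big)}\,dt
\leq C+\sum_{k=k_0}^K\int_{E_k}\omega_k
\leq r_{K+1}+\frac{q^{K+2}}2+CK^2 .
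\]
Dividing by $f(R)=q^K-\log4$ and letting $R\to+\infty$ gives $I(\Lambda)\leq q^2/2$.
\end{proof}

In the following case the index is infinite.

\begin{corollary}\label{cor_small}
Let $\Lambda_0:(0,1]\to(0,+\infty)$ be non-increasing and satisfy \eqref{uniform}. Let
$F\geq1$ be non-decreasing with $t/F(t)\notin L^1(+\infty)$. Assume that
$\lambda_1(\Omega)\geq\Lambda_0(\vol\Omega)$ whenever $R\geq1$, $\Omega\subset B_R$ and
$\vol\Omega\leq e^{-F(R)}$. Then $M$ is Feller.
\end{corollary}

\begin{proof}
Let $\Lambda(t,s)=\Lambda_0(s)$ for $s\leq e^{-F(t)}$, and $\Lambda(t,s)=0$ otherwise.
Suppose $I(\Lambda)<+\infty$. Then there are an admissible $f$ and $A>0$ such that
\[
y(R):=\int_1^R\sqrt{\Lambda\big(t,e^{-f(t)}\big)}\,dt\leq Af(R)\qquad\text{for large }R .
\]
Since $F(2t)$ is not admissible, $f(R)\geq F(2R)$ for arbitrarily large $R$. For such
$R$ we have $y'=\sqrt{\Lambda_0(e^{-f})}\geq\sqrt{\Lambda_0(e^{-y/A})}$ a.e.\ on $[R,2R]$.
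Hence
\[
R\leq\int_0^{+\infty}\frac{dy}{\sqrt{\Lambda_0(e^{-y/A})}}
=A\int_0^1\frac{ds}{s\sqrt{\Lambda_0(s)}},
\]
which is impossible for large $R$. So $I(\Lambda)=+\infty$, and Theorem \ref{th_main} applies.
\end{proof}

\begin{remark}
The case of constant $F$ already contains \cite[Theorem 8.1]{PS}. In that theorem $V$ is
defined by $t=\int_0^{V(t)}ds/(s\Lambda(s))$, and $tV'/V$ is assumed to be bounded near
$0$, say by $d$. Then $V(t)\geq ct^d$, while $t\geq\log2/\Lambda(V(t)/2)$. It follows that
$\Lambda(s)\geq c's^{-1/d}$ for small $s$, which is much stronger than \eqref{uniform}.
\end{remark}

\section{Sharpness on rotationally symmetric manifolds}

We first record how an admissible function produces a non-Feller end.

\begin{lemma}\label{lemma_cusp}
(a) Let $f$ be admissible, extended by $f(1)$ to $[0,1]$. The increasing function
$\beta(t)=\big(\int_{t/2}^{+\infty}d\tau/f(\tau)\big)^{-1}$ satisfies
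\[
\int_0^t\beta\leq t\beta(t)\leq2f(t),\qquad\int_0^{+\infty}\frac{dt}{\beta(t)}<+\infty .
\]

(b) An end as in \textup{(B)} is not Feller if $b=-S'/S$ is bounded below by a positive
constant and $1/b\in L^1(+\infty)$.
\end{lemma}

\begin{proof}
For (a), note that $1/\beta(t)\geq\int_{t/2}^t1/f\geq t/(2f(t))$, and that
$\int_0^{+\infty}1/\beta=\int_0^{+\infty}2\tau/f(\tau)\,d\tau$. For (b), use the variable
$x=\int_{t_0}^tb$ and put $\rho=dt/dx$. Since $2\rho(x)\rho(y)\leq\rho(x)^2+\rho(y)^2$,
\[
\int_{t_0}^{+\infty}\frac{\int_t^{+\infty}S}{S(t)}\,dt
=\iint_{0<x<y}e^{x-y}\rho(x)\rho(y)\,dx\,dy
\leq\int_0^{+\infty}\rho^2dx=\int_{t_0}^{+\infty}\frac{dt}b .\qedhere
\]
\end{proof}

Testing \eqref{FK} on small balls about $o$ shows that a profile realized in dimension
$m$ must satisfy $\Lambda(1,s)=O(s^{-2/m})$ as $s\to0$.

\begin{theorem}\label{th_sharp}
Let $m\geq2$ and let $\Lambda$ be a profile.

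(a) If $I(\Lambda)<1/2$ and $\Lambda(1,s)=O(s^{-\epsilon})$ as $s\to0$ for every
$\epsilon>0$, then some complete non-Feller warped product
$\R\times_g\mathbb S^{m-1}$ satisfies \eqref{FK}.

(b) If $I(\Lambda)<+\infty$ and $\Lambda(1,s)=O(s^{-2/m})$ as $s\to0$, then the same
holds with $c\Lambda$ in place of $\Lambda$, for some $c>0$.
\end{theorem}

\begin{proof}
Choose $A>I(\Lambda)$, $\kappa>0$ and $\theta\in(0,1)$ with $\kappa A<\theta$. In case (a)
we can take $\kappa>2$, and in case (b) we take $\theta=(m-1)/m$. Let $f$ be an admissible
function for which the upper limit in \eqref{index} is less than $A$, and let $\beta$ be
as in Lemma \ref{lemma_cusp}. Put
\[
\psi(t)=\sqrt{\Lambda\big(t,e^{-\lfloor f(t)\rfloor}\big)}\ \text{ for }t\geq1,
\qquad\psi(t)=0\ \text{ for }t<1 .
\]
Then $\int_0^t\psi\leq Af(t)$ for large $t$. On compact intervals $\psi$ is bounded and
piecewise monotone, hence Riemann integrable.

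Let $\epsilon=(\theta-\kappa A)/3$, and let $b_0>0$ be a constant to be fixed later.
Choose a smooth $b:\R\to[b_0,+\infty)$ such that, on $[0,+\infty)$, the difference
$b-(\kappa\psi+\epsilon\beta+b_0)$ is non-negative and has integral at most $1$. Since
$t=o(f(t))$, we have $\int_0^tb\leq\theta f(t)$ for large $t$. So, for a large constant
$C_0$, the function $S(t)=C_0\exp(-\int_0^tb)$ satisfies
\begin{equation}\label{slices}
S(t)\geq1\ \text{ for }t\leq1,\qquad S(t)\geq e^{-\theta f(t)}\ \text{ for }t\geq1 .
\end{equation}
Let $M=\R\times_g\mathbb S^{m-1}$ be the complete warped product whose slices $\Sigma_t$
have area $S(t)$, and take $o\in\Sigma_0$. By Lemma \ref{lemma_cusp}, $M$ is not Feller.

Let $\Omega\subset B_R\subset\{|t|<R\}$ be open, of volume $s$, with $\Lambda(R,s)>0$. For
$0\leq\varphi\in C^1_c(\Omega)$, put $\Phi(t)=\int_{\Sigma_t}\varphi$ and
$E=\int_M|\nabla\varphi|$. Integrating the identity
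$\Phi'+b\Phi=\int_{\Sigma_t}\partial_t\varphi$ gives
\begin{equation}\label{radial}
\sup\Phi\leq E,\qquad\int_\R b\,\Phi\,dt\leq E .
\end{equation}
Suppose $s\leq1$, and set $\sigma=\frac12(s/e)^\theta$. We split $(-R,R)$ into three sets.

Let $X$ consist of the $t\in[1,R)$ with $e^{-\lfloor f(t)\rfloor}\leq s$. There
$b\geq\kappa\sqrt{\Lambda(R,s)}$, so $\int_X\Phi\leq E/(\kappa\sqrt{\Lambda(R,s)})$ by
\eqref{radial}.

Let $Y$ consist of the $t\notin X$ for which $\Omega\cap\Sigma_t$ has area at most $\sigma$.
For $t\in Y$, \eqref{slices} gives $S(t)\geq2\sigma$, so $\Omega$ occupies at most half of
the round sphere $\Sigma_t$. The isoperimetric inequality on $\Sigma_t$ then yields
$\Phi(t)\leq C_m\sigma^{1/(m-1)}\int_{\Sigma_t}|\nabla\varphi|$. For $m=2$ this only uses
that $\varphi$ vanishes somewhere on the circle. Thus
$\int_Y\Phi\leq C_m\sigma^{1/(m-1)}E$.

The remaining set has measure at most $s/\sigma$. By \eqref{radial}, it contributes at
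most $Es/\sigma$. Altogether,
\begin{equation}\label{cheeger}
\sqrt{\Lambda(R,s)}\int_M\varphi\leq
\Big[\frac1\kappa+C_m\big(s^{\frac\theta{m-1}}+s^{1-\theta}\big)\sqrt{\Lambda(1,s)}\Big]E .
\end{equation}

In case (a) the bracket is at most $1/2$ for $s\leq s_0$, where $s_0\in(0,1]$ does not
depend on $b_0$. We now fix $b_0=1+2\sqrt{\Lambda(1,s_0)}$. For $s>s_0$ we use
$b_0\int\varphi\leq E$, which follows from \eqref{radial}. Hence, for every $s$,
\begin{equation}\label{L1}
2\sqrt{\Lambda(R,s)}\int_M\varphi\leq\int_M|\nabla\varphi| .
\end{equation}
Taking $\varphi=u^2$ and using the Cauchy--Schwarz inequality, as in Cheeger's argument,
gives \eqref{FK}.

In case (b) both powers of $s$ in \eqref{cheeger} equal $s^{1/m}$, so the bracket is
bounded on $(0,1]$. The same argument, with $s_0=1$, gives \eqref{FK} for $c\Lambda$.
\end{proof}

\begin{remark}
Let $\Lambda$ satisfy the growth condition in (a). By Theorems \ref{th_main} and
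\ref{th_sharp}, the supremum of the $c\geq0$ for which $c\Lambda$ is realized by a
complete non-Feller $m$-manifold is exactly $1/(4I(\Lambda)^2)$. Moreover, the examples
satisfy the isoperimetric inequality \eqref{L1}, which is stronger than \eqref{FK}. So the
same threshold is exact for isoperimetric inequalities.
\end{remark}

\begin{corollary}
Let $\Lambda=\Lambda(s)$ be positive and non-increasing. If \eqref{uniform} holds, every
complete manifold satisfying \eqref{FK} is Feller. If \eqref{uniform} fails, then
$I(\Lambda)=0$. In that case Theorem \ref{th_sharp} provides non-Feller examples under
either of its growth conditions.
\end{corollary}

\begin{proof}
The first assertion follows from Corollary \ref{cor_small}. If \eqref{uniform} fails, we
can define $f$ by $\int_0^{f(t)}\Lambda(e^{-x})^{-1/2}dx=t^3$. Then
$f(t)\geq\sqrt{\Lambda(1)}\,t^3$ is admissible and locally Lipschitz, and
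\[
\int_1^R\sqrt{\Lambda(e^{-f(t)})}\,dt=\int_1^R\frac{f'(t)}{3t^2}\,dt=o(f(R)).\qedhere
\]
\end{proof}

In particular, the condition $1/(s\Lambda(s))\in L^1(0+)$ alone does not imply the Feller
property: take $\Lambda(s)=(\log1/s)^\alpha$ near $0$, with $1<\alpha\leq2$. When the
profile also depends on $R$, the value of the constant can matter.

\begin{example}
Let $\chi(x)=x\log^2x$ for $x\geq e$, and $\chi(x)=e$ for $x<e$. For $a>0$ put
\[
\Lambda(R,s)=\Big(a\,\frac{\chi(\log1/s)}{\chi(R)}\Big)^2 .
\]
We claim that $I(\Lambda)=2a$. The choice $f(t)=t^\gamma$, with $\gamma>2$, gives
$I(\Lambda)\leq a\gamma$. Conversely, let $f$ be admissible and suppose that
\[
z(R):=\frac aA\int_1^R\frac{\chi(f(t))}{\chi(t)}\,dt\leq f(R)\qquad\text{for large }R .
\]
Since $f(t)\geq t^2$ eventually, $z(R)\geq cR^2$ for large $R$. Integrating
$z'/\chi(z)\geq a/(A\chi(t))$ over $(R,+\infty)$ gives $\log z(R)\leq(A/a)\log R$. Hence
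$A\geq2a$, proving the claim. So this profile forces the Feller property if $a>1/4$, and
does not if $a<1/4$.
\end{example}

\section{Feller property on submanifolds}

In this section we assume that, for some continuous $H\geq0$ and some constant $C_S$,
\begin{equation}\label{sobolev}
\Big(\int_M|\varphi|^{\frac m{m-1}}\Big)^{\frac{m-1}m}
\leq C_S\int_M\big(|\nabla\varphi|+H|\varphi|\big),\qquad\varphi\in C^1_c(M).
\end{equation}
By approximation, \eqref{sobolev} extends to compactly supported functions of bounded
variation. D.~Hoffman and J.~Spruck, \cite{HS}, proved \eqref{sobolev} for manifolds
isometrically immersed in a Cartan--Hadamard manifold, with $H$ the norm of the mean
curvature vector and $C_S=C_S(m)$. Until the end of the proof of Theorem \ref{th_sub},
constants depend only on $m$ and $C_S$.

\begin{theorem}\label{th_sub}
There exists $\varepsilon=\varepsilon(m,C_S)>0$ with the following property. Let $M$ be
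complete and satisfy \eqref{sobolev}. Let $F\geq1$ be non-decreasing with
$t/F(t)\notin L^1(+\infty)$. If
\begin{equation}\label{Hcond}
\int_{B_R}\big(H-e^{F(R)}\big)_+^{m-1}\leq\varepsilon R\qquad\text{for all large }R,
\end{equation}
then $M$ is Feller.
\end{theorem}

Since $(H-e)_+^{m-1}\leq H^p$ for $p\geq m-1$, a constant $F$ gives the following.

\begin{corollary}\label{cor_sub}
A complete $m$-dimensional submanifold of a Cartan--Hadamard manifold whose mean
curvature belongs to $L^p$, for some $m-1\leq p\leq+\infty$, is Feller.
\end{corollary}

We shall prove a mean value inequality on well-chosen spheres, and then use the maximum
principle. Fix $R\geq2$ and $\kappa\geq1$, and define a finite measure on $\R$ by
\[
\nu(J)=\int_{B_{3R}\cap\{r\in J\}}(H-\kappa)_+^{m-1}.
\]
Let $\gamma>0$ be the constant chosen in the next proof. Let $O$ be the union of all
bounded open intervals $J$ with $\nu(J)>\gamma|J|$, and let $O_i$ be the components of
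$O$. By Vitali's covering lemma, $|O|\leq5\nu(\R)/\gamma$.

The first step is an isoperimetric inequality with an error term. Its proof uses a
variant of the alternative between volume and mean curvature in \cite{To}.

\begin{lemma}\label{lemma_iso}
There are $\delta,\gamma,C>0$ such that every open set $\Omega\subset B_{3R}$ of finite
perimeter with $\vol\Omega\leq\delta\kappa^{-m}$ satisfies
\[
\vol\Omega\leq C(\vol\Omega)^{1/m}\Per(\Omega)
+C\sum_{O_i\cap r(\Omega)\neq\emptyset}|O_i|^m .
\]
\end{lemma}

\begin{proof}
Let $\sigma(J)$ and $\pi(J)$ be the volume and the perimeter of $\Omega$ inside
$\{r\in J\}$, and write $J(t,\ell)=(t-\ell,t+\ell)$. Take $\delta$ smaller than the volume
of the Euclidean unit ball. For $t\in r(\Omega)$ define
\[
\ell=\ell(t)=\sup\{l>0:\ \sigma(J(t,l))\geq\delta l^m\}.
\]
The set $\Omega$ contains small balls centered at a point of $\{r=t\}$, so $\ell>0$. Also
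$\ell\leq(\vol\Omega/\delta)^{1/m}\leq1/\kappa$. By definition,
\[
\sigma(J(t,\ell))\geq\delta\ell^m,\qquad
\sigma(J(t,a\ell))\leq\delta(a\ell)^m\ \text{ for }a>1 .
\]
Put $J_t=J(t,2\ell)$. Let $\xi$ be the piecewise linear cut-off equal to $1$ on
$J(t,\ell)$ and to $0$ off $J_t$. We apply \eqref{sobolev} to $\xi(r)\mathbf1_\Omega$, and
use $H\leq\kappa+(H-\kappa)_+$ and H\"older's inequality:
\[
\delta^{\frac{m-1}m}\ell^{m-1}\leq C_S\Big[\pi(J_t)+2^{m+1}\delta\ell^{m-1}
+\nu(J_t)^{\frac1{m-1}}\big(2^m\delta\ell^m\big)^{\frac{m-2}{m-1}}\Big].
\]
If $J_t\not\subset O$, then $\nu(J_t)\leq4\gamma\ell$, and the last term in the bracket is
at most $(4\gamma)^{1/(m-1)}(2^m\delta)^{(m-2)/(m-1)}\ell^{m-1}$. Choosing first $\delta$
and then $\gamma$ small, we absorb the last two terms into the left side. Thus, for every
$t\in r(\Omega)$,
\[
\text{either}\quad\ell(t)^{m-1}\leq C\pi(J_t)\qquad\text{or}\quad J_t\subset O .
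\]
By Vitali's lemma there are disjoint intervals $J_{t_k}$ whose fivefold enlargements
cover $r(\Omega)$. Hence $\vol\Omega\leq10^m\delta\sum_k\ell(t_k)^m$. The terms
$\ell(t_k)^m$ of the first kind add up to at most $C(\vol\Omega)^{1/m}\Per(\Omega)$. Each
remaining $J_{t_k}$ lies in some $O_i$ that meets $r(\Omega)$, and the terms belonging to
a given $O_i$ add up to at most $|O_i|^m$.
\end{proof}

\begin{proposition}\label{prop_mv}
There are $\varepsilon,C>0$ such that, if $\nu(\R)\leq3\varepsilon R$, then every smooth
subharmonic function $v\geq0$ on $M$ with $\int_{B_{3R}}v\leq1$ satisfies
$\sup_{B_R}v\leq C\kappa^m$.
\end{proposition}

\begin{proof}
By the maximum principle, $\mu(t):=\max_{r\leq t}v=\max_{r=t}v$. Let $p=3/2$, so that
$m/p>1$, and consider the Marcinkiewicz function
\[
\mathcal M(\tau)=\sum_i\Big(\frac{|O_i|}{\dist(\tau,O_i)}\Big)^{m/p}\in[0,+\infty].
\]

\emph{Step 1: an estimate on one sphere.} We claim that there is $c_0>0$ such that
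\begin{equation}\label{sphere}
\mu(\tau)\leq Cw^{-m}+4^{-m-1}\mu(\tau+w)
\end{equation}
whenever $\mathcal M(\tau)\leq c_0$, $0<w\leq1/\kappa$ and $0<\tau\leq3R-w$.

Put $Q=\mu(\tau+w)$, $w_j=2^{-j}w$, $A_j=\{|r-\tau|<w_j\}$ and
\[
d_j=w_j^{-m}\sum_{\dist(\tau,O_i)<w_j}|O_i|^m .
\]
By the subadditivity of $x^{1/p}$, and summing a geometric series for each $i$, we have
$\sum_jd_j^{1/p}\leq C\mathcal M(\tau)$.

We run a De Giorgi iteration, with the levels chosen in the manner of \cite{KM}. For a
constant $K$ with $K^{-p}\leq\delta$, define $T_0=0$ and
\[
y_j=\Big(w_j^{-m}\int_{A_j}(v-T_j)_+^p\Big)^{1/p},\qquad T_{j+1}=T_j+Ky_j .
\]
By Chebyshev's inequality (trivially, if $y_j=0$),
\begin{equation}\label{cheb}
\vol\big(A_j\cap\{v>T_{j+1}\}\big)\leq K^{-p}w_j^m\leq\delta\kappa^{-m}.
\end{equation}
Let $z=(v-T_{j+1})_+$. Let $0\leq\eta\leq1$ be a Lipschitz cut-off equal to $1$ on
$A_{j+1}$ and to $0$ off $A_j$, with $|\nabla\eta|\leq2/w_j$. Testing $\Delta v\geq0$
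against $\eta^2(\sqrt{z+\epsilon}-\sqrt\epsilon)$ and letting $\epsilon\to0$ gives
\[
\int_{\{z>0\}}\eta^2z^{-1/2}|\nabla z|^2\leq16\int|\nabla\eta|^2z^{3/2}.
\]
By the Cauchy--Schwarz inequality, the Lipschitz function $\varphi=\eta^2z^p$ therefore
satisfies
\[
\int|\nabla\varphi|\leq Cw_j^{-1}\int_{A_j}z^p\leq Cw_j^{m-1}y_j^p .
\]
We have $0\leq\varphi\leq Q^p$. By \eqref{cheb}, Lemma \ref{lemma_iso} applies to
$\{\varphi>s\}$ for a.e.\ $s\in(0,Q^p)$. Integrating in $s$ and using the co-area formula,
\[
w_{j+1}^my_{j+1}^p\leq\int\varphi
\leq CK^{-p/m}w_j\int|\nabla\varphi|+CQ^pd_jw_j^m .
\]
Thus $y_{j+1}^p\leq CK^{-p/m}y_j^p+CQ^pd_j$, with $C$ independent of $K$. Fixing $K$ large,
we obtain $y_{j+1}\leq y_j/2+CQd_j^{1/p}$. Consequently $y_j\to0$, and
\[
T_\infty:=\lim_jT_j=K\sum_jy_j\leq Cy_0+CQ\mathcal M(\tau).
\]
If $r(x)=\tau$, then $A_j$ contains the ball of radius $w_j$ about $x$. So $y_j\to0$
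forces $v(x)\leq T_\infty$, that is, $\mu(\tau)\leq T_\infty$. Finally,
$y_0\leq(w^{-m})^{2/3}Q^{1/3}$ because $\int_{A_0}v\leq1$. Young's inequality and a small
choice of $c_0$ give \eqref{sphere}.

\emph{Step 2: a sequence of good spheres.} Let $O^*$ be the union of the threefold
enlargements of the $O_i$. Integrating term by term, and using $m/p>1$, we find
$\int_{\R\setminus O^*}\mathcal M\leq C|O|$. Hence the set $Z=\{\mathcal M>c_0\}$ has measure
$|Z|\leq C|O|\leq C\varepsilon R$. If $\varepsilon$ is small, the Hardy--Littlewood maximal
inequality provides $\tau_*\in(R+2,2R+2)$ such that
\[
|Z\cap(\tau_*-l,\tau_*+l)|<l/2\qquad\text{for every }l>0 .
\]
So, with $l_j=4^{-j}/\kappa$, we can pick $\tau_j\in(\tau_*-2l_j,\tau_*-l_j)\setminus Z$ for
every $j\geq0$. These radii lie in $(R,3R)$, and $\tau_j+l_j/2\leq\tau_{j+1}$. By
\eqref{sphere},
\[
\mu(\tau_j)\leq C4^{jm}\kappa^m+4^{-m-1}\mu(\tau_{j+1}).
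\]
Since $\mu(\tau_j)\leq\mu(\tau_*)<+\infty$, iteration gives
$\mu(R)\leq\mu(\tau_0)\leq C\kappa^m\sum_j4^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_sub}]
Suppose $M$ is not Feller, and let $v$ and $N$ be as in Proposition \ref{prop_v}. For
large $R$, Proposition \ref{prop_mv} applies with $\kappa=e^{F(3R)}$. Hence
\[
N(R)\leq\sup_{B_R}v\leq Ce^{mF(3R)}.
\]
Since $\log(e+N)$ is admissible, so is $F$, contrary to the hypothesis.
\end{proof}

None of the three thresholds in \eqref{Hcond} can be improved: the exponent $m-1$, the
linear rate, and the condition on $F$.

\begin{example}\label{ex_rev}
Let $M\subset\R^{m+1}$ be a hypersurface of revolution diffeomorphic to $\R^m$. Let $g(t)$
be the radius of the parallel at distance $t$ from the pole. If $g$, $g'$ and $g''$ tend
to $0$ at infinity, then $H\asymp1/g$ there, because the principal curvatures are
$\sqrt{1-g'^2}/g$ and $-g''/\sqrt{1-g'^2}$.

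Take $g(t)=e^{-t^3}$ for large $t$. Then $M$ is complete and properly embedded, and it is
not Feller by Lemma \ref{lemma_cusp}. At infinity $H^pg^{m-1}\asymp g^{m-1-p}$. So
$H\in L^p$ for every $0<p<m-1$, and $\int_{B_R}H^{m-1}=O(R)$. Thus the range of $p$ in
Corollary \ref{cor_sub} is optimal, and $\varepsilon$ in \eqref{Hcond} cannot be replaced
by a large constant.

Next, let $F$ be admissible, and let $\beta$ be associated by Lemma \ref{lemma_cusp} with
$\min\{F(t),t^3\}$. Let $b$ be the convolution of $\beta/4$ with a smooth probability
density supported in $[0,1]$. Then $\beta(t-1)\leq4b(t)\leq\beta(t)$ for $t\geq1$, and both
$b$ and $b'$ are $O(t^2)$. Take $g(t)=\exp(-\int_1^tb)$ for large $t$. Then $M$ is not
Feller, although $H\leq Ce^{F(r)/2}\leq e^{F(r)}$ outside a compact set.
\end{example}

\section{On Ricci lower bounds and the volume question of Li and Karp}

A deterministic proof of Hsu's theorem, \cite{Hsu}, was requested in
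\cite[Remark 10.2]{PS}. That theorem is a special case of Theorem \ref{th_main}.

\begin{corollary}[Hsu]
Suppose $\mathrm{Ric}\geq-(m-1)G(r)^2$, where $G$ is positive and non-decreasing and
$1/G\notin L^1(+\infty)$. Then $M$ is Feller.
\end{corollary}

\begin{proof}
Let $n=\max\{m,3\}$. By \cite[Theorem 3.1]{SC}, if $\mathrm{Ric}\geq-(m-1)K^2$ on $B_{2R}$,
then every $\varphi\in C_c^\infty(B_R)$ satisfies
\[
\|\varphi\|^2_{2n/(n-2)}\leq e^{C_m(1+KR)}(\vol B_R)^{-2/n}
\int\big(R^2|\nabla\varphi|^2+\varphi^2\big).
\]
Take $K=G(2R)$ and $R\geq1$. H\"older's inequality gives
$1+\lambda_1(\Omega)\geq e^{-CRG(2R)}(\vol\Omega)^{-2/n}$ for $\Omega\subset B_R$, with $C$
independent of $R$. So Corollary \ref{cor_small} applies with $\Lambda_0(s)=s^{-1/n}$ and
$F(R)=C'RG(2R)$, for a large constant $C'$.
\end{proof}

Li and Karp, \cite{KL}, asked whether the bound
$\vol(B_{R+1}\setminus B_R)\geq e^{-AR^2}$ implies the Feller property. Pigola and Setti
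noted that this fails for manifolds with two ends. They posed the question for manifolds
with one end, \cite[Problem 10.5]{PS}, and pointed out that it was open even when the end
is a warped product. In the warped case the answer is positive, under a weaker hypothesis.

\begin{proposition}
Suppose that, outside a compact set, $M$ is a warped product
$(0,+\infty)\times_g\Sigma$ with $\Sigma$ compact and connected. Let $F\geq1$ be
non-decreasing with $t/F(t)\notin L^1(+\infty)$. If $\vol(M\setminus B_R)\geq e^{-F(R)}$ for
large $R$, then $M$ is Feller.
\end{proposition}

\begin{proof}
Suppose not. By (B), $L(t)=-\log\int_t^{+\infty}S$ increases to $+\infty$, and
$1/L'\in L^1(+\infty)$. For large $k$, the Cauchy--Schwarz inequality gives
\[
4^k\leq L(2^{k+1})\int_{2^k}^{2^{k+1}}\frac{dt}{L'(t)} .
\]
Hence $t/L(t)\in L^1(+\infty)$. On the other hand, $r-t$ is bounded above on the end, so
$L(t)\leq F(t+C)$ for large $t$. This contradicts the assumption on $F$.
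\end{proof}

For general manifolds with one end the answer is negative, whatever lower bound is imposed.

\begin{example}
Let $V$ be any non-decreasing function. We construct a complete non-Feller metric on
$\R^m$ such that $\vol(B_{R+1}\setminus B_R)\geq V(R)$ for all $R>0$.

Start from a non-Feller metric on $\R^m$ as in Example \ref{ex_rev}. Let $D$ be a very
small ball about $o$. By (A), there are $a>0$ and $y_j\to\infty$ with $h(y_j)\geq2a$.
Choose a locally finite $\frac18$-dense set $\{x_k\}_{k\geq1}$ that avoids $\bar D$ and the
$y_j$. Choose $c_k>0$ so that $e_k=c_k\mathcal G(x_k,\cdot)$ is at most $2^{-k}a$ at every
$y_j$. Let $D_k$ be disjoint, closed, convex normal balls about the $x_k$, avoiding
$\bar D$ and the $y_j$. We take their radii $\epsilon_k$ so small that $e_k\geq1$ on $D_k$
and $\sum\epsilon_k\leq1/16$.

In polar coordinates on $D_k$, replace the metric $d\rho^2+g_\rho$ by
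$d\rho^2+\phi_k(\rho)^2g_\rho$. Here $\phi_k\geq1$ is smooth, equals $1$ near $0$ and near
$\epsilon_k$, and is so large that $D_k$ acquires volume at least $V(r(x_k)+1)$, where $r$
is the old distance. The new metric dominates the old one, so it is complete.

An old minimizing geodesic can be rerouted through the center of each $D_k$ it meets.
Hence distances increase by at most $2\sum\epsilon_k\leq1/8$, and every new ball of radius
$1/2$ contains some $D_k$. So each new annulus $B_{R+1}\setminus B_R$ contains a $D_k$, for
which $r(x_k)+1\geq R$. The volume bound follows.

Let $\tilde h_n$ and $\tilde h$ be the functions in (A) for the new metric. The two metrics
agree off the $D_k$, and $h_n\leq1\leq e_k$ on $\Omega_n\cap\partial D_k$. The maximum
principle on $\Omega_n\setminus(\bar D\cup\bigcup_kD_k)$ gives
$h_n\leq\tilde h_n+\sum e_k$, the sum being over the finitely many $D_k$ that meet
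$\bar\Omega_n$. Letting $n\to+\infty$, we find $\tilde h(y_j)\geq a$ for all $j$. So the
new metric is not Feller.
\end{example}

\begin{thebibliography}{99}

\bibitem{Az} R. Azencott, \emph{Behavior of diffusion semi-groups at infinity}, Bull. Soc.
Math. France 102 (1974), 193--240.

\bibitem{BPS} G.P. Bessa, S. Pigola, A.G. Setti, \emph{Spectral and stochastic properties of
the $f$-Laplacian, solutions of PDE's at infinity and geometric applications},
arXiv:1107.1172.

\bibitem{BMPR} B. Bianchini, L. Mari, P. Pucci, M. Rigoli, \emph{On the interplay among
maximum principles, compact support principles and Keller--Osserman conditions on
manifolds}, arXiv:1801.02102.

\bibitem{Da} E.B. Davies, \emph{Heat kernel bounds, conservation of probability and the
Feller property}, J. Anal. Math. 58 (1992), 99--119.

\bibitem{Gr1} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds},
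Math. USSR-Sb. 72 (1992), 47--77.

\bibitem{Gr2} A. Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact
manifold}, Rev. Mat. Iberoamericana 10 (1994), 395--452.

\bibitem{Gr3} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and
non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36
(1999), 135--249.

\bibitem{HS} D. Hoffman, J. Spruck, \emph{Sobolev and isoperimetric inequalities for
Riemannian submanifolds}, Comm. Pure Appl. Math. 27 (1974), 715--727.

\bibitem{Hsu} E.P. Hsu, \emph{Heat semigroup on a complete Riemannian manifold}, Ann. Probab.
17 (1989), 1248--1254.

\bibitem{KL} L. Karp, P. Li, \emph{The heat equation on complete Riemannian manifolds},
unpublished manuscript.

\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, \emph{The Wiener test and potential estimates for
quasilinear elliptic equations}, Acta Math. 172 (1994), 137--161.

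\bibitem{MS} U. Menne, C. Scharrer, \emph{A priori bounds for geodesic diameter. Part III},
arXiv:1709.05504.

\bibitem{Na} N.S. Nadirashvili, \emph{A theorem of Liouville type on a Riemannian manifold},
Russian Math. Surveys 40 (1985), 235--236.

\bibitem{PS} S. Pigola, A.G. Setti, \emph{The Feller property on Riemannian manifolds},
J. Funct. Anal. 262 (2012), 2481--2515. Statements are numbered as in arXiv:1010.1653.

\bibitem{SC} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds},
J. Differential Geom. 36 (1992), 417--450.

\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces I}, J. Reine Angew. Math.
456 (1994), 173--196.

\bibitem{To} P. Topping, \emph{Relating diameter and mean curvature for submanifolds of
Euclidean space}, Comment. Math. Helv. 83 (2008), 539--546.

\bibitem{Yau} S.T. Yau, \emph{On the heat kernel of a complete Riemannian manifold}, J. Math.
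Pures Appl. 57 (1978), 191--201.

\end{thebibliography}

\end{document}
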